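\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mc}{\mathfrak c}
\newcommand{\md}{\mathfrak d}
\newcommand{\m}{\mathfrak m}
\newcommand{\sk}{\mathsf k}
\newcommand{\inc}{\subseteq}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{\large A Short Proof of Ananthnarayan's Extension of Teter's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof, under weaker hypotheses, of Ananthnarayan's upper bound for the Gorenstein colength of an Artinian local ring. As an application, we characterize Gorenstein colength at most two with no restriction on the characteristic or on the defining ideal.
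\end{abstract}

\section{\large Introduction}

Every Artinian local ring is a quotient of a Gorenstein Artin local ring, and one would like to know how small the kernel can be made. Ananthnarayan \cite{A} bounded the least possible length of this kernel by means of symmetric pairings on ideals. Our aim is to show that his main theorem comes from two applications of the injectivity of a single module. The following notation is fixed for the whole paper.

\begin{setup}\label{setup}\hfill

\noindent
1. $(R,\m,\sk)$ is an Artinian local ring, presented as $R=T/\mb$ with $(T,\m_T,\sk)$ a regular local ring. A bar denotes the image in $R$, and $\lambda$ denotes length.

\noindent
2. $E$ is the injective hull of $\sk$ over $T$, so that $\omega=(0:_E\mb)$ is the canonical module of $R$. For an $R$-module $M$, we put $M^\vee=\Hom_R(M,\omega)$.
\end{setup}

\begin{definition}
The \emph{Gorenstein colength} $g(R)$ is the least value of $\lambda(S)-\lambda(R)$ over all Gorenstein Artin local rings $S$ that map onto $R$. An ideal $I$ of $R$ is \emph{self-dual} if $I\simeq I^\vee$. For ideals $I\inc J$, a linear map $\phi:I\to J^\vee$ satisfies \emph{Teter's condition} if $\phi(x)(y)=\phi(y)(x)$ for all $x,y\in I$.
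\end{definition}

Teter \cite{T} proved that $R$ is the quotient of a Gorenstein Artin local ring by its socle exactly when some isomorphism $\m\to\m^\vee$ satisfies this condition. The main theorem of \cite{A} passes from $\m$ to other ideals.

\begin{theorem}[Ananthnarayan {\cite[Theorem 5.1]{A}}]\label{original}
Let $\md\inc\ma$ be proper ideals of $T$, with $\md$ generated by a system of parameters. Assume that\\
{\rm a)} some injective map $\phi:\ol\md\to\ol\ma^\vee$ satisfies Teter's condition,\\
{\rm b)} $\mb\inc\ma\md$, and\\
{\rm c)} $(\mb:_T\ma)\inc\md$.\\
Then $R$ is a quotient of a Gorenstein Artin local ring $S$ with $\lambda(S)-\lambda(R)=\lambda(R/\ol\ma)$. In particular, $g(R)\le\lambda(R/\ol\ma)$.
\end{theorem}

The properness of $\ma$ is tacit in \cite{A}, and it is necessary (Remark \ref{compare}). The original proof computes the kernel of the multiplication map $\ol\md\otimes\ol\ma\to\md\ma/\ma\mb$, which is where (b) is used. It then descends $\phi$ along this map, cuts an ideal out of $\mb$, and examines the socle of the quotient. We show instead that there is one element $F\in E$ with
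\[
\phi(\ol d)(\ol a)=daF\qquad(d\in\md,\ a\in\ma),
\]
and we take $S=T/(0:_TF)$. No tensor product has to be computed, and $S$ is Gorenstein because it embeds in $E$. Hypothesis (b) disappears, and (c) is weakened to $(\mb:_T\m_T)\inc\md$. This is Theorem \ref{main}.

Describing a Gorenstein ring by an element $F$ is Macaulay's method of inverse systems. For rings containing a field, it was applied to colength one by Elias and Silva Takatuji \cite{ES} and to colength two by Elias and Homs \cite{EH}. The latter paper reads the colength off an ideal that carries $F$ onto $\omega$, as we do; see the account in \cite[Section 3]{EHM}. Recovering $F$ from compatible elements $x_iF$, when the $x_i$ are the variables of a power series ring, is the idea of Mourrain's integration method (\cite{M}, \cite[Section 3]{EHM}). The Koszul relations are also used in \cite{A}. What we add is the observation that Teter's condition is precisely the compatibility needed to integrate along $\md$, for any system of parameters and with no coefficient field.

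Huneke and Vraciu \cite{HV} removed Teter's condition from Teter's theorem when $2$ is invertible and $\soc(R)\inc\m^2$. The assumption on the socle was lifted by Ananthnarayan, Avramov and Moore \cite[Theorem 4.7]{AAM}. The assumption on $2$ can instead be replaced by the requirement that $R$ contain a field; see \cite{ES} and the combined statement in \cite[Theorem 1.1]{K}. For colength two, \cite[Theorem 5.5]{A} gives the equivalence below when $2$ is invertible and $\mb\inc\m_T^6$. We obtain it with neither hypothesis, which to our knowledge is new.

\medskip
\noindent
{\bf Theorem \ref{two}.} {\it Let $R$ be any Artinian local ring and let $n\le2$. Then $g(R)\le n$ if and only if $R$ has a self-dual ideal $I$ with $\lambda(R/I)\le n$.}
\medskip

Section 2 lists the standard facts we need and recalls the lower bound for $g(R)$. Section 3 gives two situations in which Teter's condition comes for free. The main theorem and its consequences are in Section 4. The proof of the main theorem uses only Remark \ref{facts} and can be read directly after it.

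\section{\large Gorenstein Colength and Duality}

\begin{remark}\label{facts}
The following facts are standard; see \cite[Chapters 1--3]{BH}.

\noindent
1. Since $E$ is injective, every linear map from an ideal of $T$ to $E$ has the form $t\mapsto tw$ for some $w\in E$.

\noindent
2. A system of parameters $x_1,\dots,x_r$ of $T$ is a regular sequence. Its relations are therefore generated by the Koszul relations $x_je_i-x_ie_j\in T^r$.

\noindent
3. If $0\ne F\in E$, then $T/(0:_TF)\simeq TF$ has finite length and simple socle, so it is a Gorenstein Artin local ring.

\noindent
4. Let $J$ be an ideal of a Gorenstein Artin local ring $S$. Then $\lambda(0:_SJ)=\lambda(S/J)$ and $(0:_S(0:_SJ))=J$. If $J\neq S$, then $(0:_SJ)$ is the canonical module of $S/J$.

\noindent
5. On finitely generated $R$-modules, $(-)^\vee$ is a duality that preserves lengths and annihilators.
\end{remark}

By a \emph{form} on a finitely generated $R$-module $M$ we mean a bilinear map $B:M\times M\to\omega$. It is \emph{nondegenerate} if the map $M\to M^\vee$, $x\mapsto B(x,-)$, is injective. By Remark \ref{facts}.5, this map is then an isomorphism. For an ideal $M$, the map satisfies Teter's condition exactly when $B$ is symmetric.

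The next statement is \cite[Corollary 3.8]{A}. We include its proof because it is one half of Theorem \ref{two}.

\begin{proposition}\label{lower}
There is a self-dual ideal $I$ of $R$ with $\lambda(R/I)\le g(R)$.
\end{proposition}

\begin{proof}
Write $R=S/J$ with $S$ Gorenstein Artin local and $\lambda(J)=g(R)$, and put $W=(0:_SJ)\simeq\omega$. An element of $W$ annihilates $W$ exactly when it lies in $J$. Hence multiplication $W\times W\to W$ induces a nondegenerate form on the ideal $I=(W+J)/J\simeq W/(W\cap J)$. Moreover $\lambda(R/I)\le\lambda(S/W)=\lambda(J)$.
\end{proof}

\section{\large Self-dual Ideals and Teter's Condition}

This section is needed only for the consequences of the main theorem. The lemma and part (1) of the proposition are the symmetrization argument of \cite{HV} and \cite[Proposition 4.6]{A}, rewritten for forms.

\begin{lemma}\label{swap}
If $B$ is a form on an ideal $M$ of $R$, then $aB(x,y)=aB(y,x)$ for all $a,x,y\in M$.
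\end{lemma}

\begin{proof}
We have $aB(x,y)=B(ax,y)=B(a,xy)=B(ay,x)=aB(y,x)$.
\end{proof}

\begin{proposition}\label{symmetric}
Let $I$ be a proper self-dual ideal of $R$. Suppose that\\
{\rm 1)} $2$ is invertible in $R$ and $\soc(R)\inc I^2$, or\\
{\rm 2)} $R/I$ is a principal ideal ring.\\
Then some isomorphism $I\to I^\vee$ satisfies Teter's condition.
\end{proposition}

\begin{proof}
We must find a nondegenerate symmetric form on $I$.

1) Let $B$ be a nondegenerate form on $I$, and put $B'(x,y)=B(x,y)+B(y,x)$. By Lemma \ref{swap}, $B'(z,-)=2B(z,-)$ for $z\in I^2$. Thus the kernel of $z\mapsto B'(z,-)$ meets $\soc(R)$ trivially, and so it is zero.

2) Decompose $I$ into indecomposable modules. Let $N$ be the sum of those killed by $I$, and let $M$ be the sum of the others. By the Krull--Schmidt theorem and Remark \ref{facts}.5, we have $M\simeq M^\vee$, and no nonzero direct summand of $M$ is killed by $I$. It suffices to treat $N$ and $M$ separately.

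Every finitely generated $R/I$-module is a direct sum of cyclic modules with simple socle. Each of these is isomorphic to a submodule $Ru$ of $\omega$, and so it carries the nondegenerate symmetric form $(ru,su)\mapsto rsu$. This takes care of $N$.

Let $B$ be a nondegenerate form on $M$, and put $D(x,y)=B(y,x)-B(x,y)$. The values of $D$ are killed by $M$, by Lemma \ref{swap}, and by $N$, since $NM=0$. Hence $D$ is an alternating form on $M/IM$. Write $M/IM$ as a direct sum of cyclic modules, let $x_i$ denote the $i$th component of the class of $x\in M$, and set
\[
C(x,y)=\sum_{i<j}D(x_i,y_j).
\]
An alternating form vanishes on a cyclic module, so $C(x,y)-C(y,x)=D(x,y)$. Therefore $B+C$ is symmetric.

Since $B$ is nondegenerate, $C(x,y)=B(\varepsilon x,y)$ for an endomorphism $\varepsilon$ of $M$, and $IC=0$ gives $I\varepsilon=0$. By Fitting's lemma, $\varepsilon^s(M)$ is a direct summand of $M$ for large $s$. It is killed by $I$, so it is zero. Thus $1+\varepsilon$ is invertible, and $(B+C)(x,y)=B((1+\varepsilon)x,y)$ is nondegenerate.
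\end{proof}

\section{\large The Main Theorem}

\begin{theorem}\label{main}
Let $\md\inc\ma$ be ideals of $T$, with $\md$ generated by a system of parameters. Assume that some injective map $\phi:\ol\md\to\ol\ma^\vee$ satisfies Teter's condition, and that $(\mb:_T\m_T)\inc\md$. Then $R$ is a quotient of a Gorenstein Artin local ring $S$ with $\lambda(S)-\lambda(R)=\lambda(R/\ol\ma)$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_r$ be a system of parameters generating $\md$. Since $E$ is injective, there are $w_i\in E$ with $\phi(\ol{x_i})(\ol a)=aw_i$ for all $a\in\ma$. Teter's condition gives $x_jw_i=x_iw_j$. So the $w_i$ satisfy the Koszul relations, and $x_i\mapsto w_i$ defines a linear map $\md\to E$. By injectivity again, there is $F\in E$ with $w_i=x_iF$ for all $i$. Hence
\[
\phi(\ol d)(\ol a)=daF\qquad\text{for all } d\in\md,\ a\in\ma .
\]

Put $\mc=(0:_TF)$. Since $\phi$ is injective and $\mb\inc\md$, this formula says that $(\mc:_T\ma)\cap\md=\mb$. Thus the ideal $(\mc:_T\ma)/\mb$ of $R$ meets $\ol\md$ trivially. But $\ol\md$ contains $\soc(R)$, which meets every nonzero ideal. Therefore
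\[
(\mc:_T\ma)=\mb .
\]

In particular $\mc\inc\mb\inc\ma$, and $F\ne0$. So $S=T/\mc$ is a Gorenstein Artin local ring mapping onto $R$ (Remark \ref{facts}.3). The kernel is $\mb/\mc=(0:_S\ma S)$, and its length is $\lambda(S/\ma S)=\lambda(R/\ol\ma)$ (Remark \ref{facts}.4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{original}]
Since $\ma\inc\m_T$, hypothesis (c) gives $(\mb:_T\m_T)\inc(\mb:_T\ma)\inc\md$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{compare}
Theorem \ref{original} would be false for $\ma=T$. Take $T=\sk[[x,y]]$, $\mb=(x,y)^2$ and $\md=(x,y^2)$, and let $\phi$ map $\ol\md\simeq\sk$ onto the socle of $R^\vee=\omega$. Then (a), (b) and (c) hold, but $R$ is not Gorenstein.
\end{remark}

We now combine the main theorem with the two parts of Proposition \ref{symmetric}. The first corollary contains \cite[Corollary 5.3]{A}.

\begin{corollary}\label{half}
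Let $\md\inc\ma$ be proper ideals of $T$, with $\md$ generated by a system of parameters and $\ol\ma$ self-dual. If $2$ is invertible in $R$ and $(\mb:_T\m_T)\inc\md\cap\ma^2$, then $g(R)\le\lambda(R/\ol\ma)$.
\end{corollary}

\begin{proof}
Restrict to $\ol\md$ the isomorphism given by Proposition \ref{symmetric}.1, and apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{pir}
If $I$ is a self-dual ideal of $R$ and $R/I$ is a principal ideal ring, then $g(R)\le\lambda(R/I)$.
\end{corollary}

\begin{proof}
If $z\in\soc(R)$ and $z\notin I$, then $I+Rz\simeq I\oplus\sk$ is a larger ideal satisfying the same hypotheses. So we may assume that $\soc(R)\inc I$. If $I=R$, then $R\simeq\omega$ and $g(R)=0$.

Otherwise $R$ is not a field, so $r=\dim T\ge1$. Let $\ma$ be the preimage of $I$ in $T$. The maximal ideal of $T/\ma$ is principal, so $\ma$ contains $r-1$ members of a regular system of parameters. Modulo these, $T$ is a discrete valuation ring. Hence $\ma$ is generated by a system of parameters. By Proposition \ref{symmetric}.2, Theorem \ref{main} applies with $\md=\ma$.
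\end{proof}

\begin{theorem}\label{two}
Let $R$ be any Artinian local ring and let $n\le2$. The following are equivalent:\\
{\rm i)} $g(R)\le n$.\\
{\rm ii)} $R$ has a self-dual ideal $I$ with $\lambda(R/I)\le n$.
\end{theorem}

\begin{proof}
Proposition \ref{lower} gives (i) $\Rightarrow$ (ii). A ring of length at most two is a principal ideal ring, so Corollary \ref{pir} gives (ii) $\Rightarrow$ (i).
\end{proof}

\begin{remark}\hfill

\noindent
1. For \cite[Theorem 5.5]{A} as originally stated, the shorter part (1) of Proposition \ref{symmetric} is enough. Suppose that $R$ is not Gorenstein, $\mb\inc\m_T^6$, and $\ol\ma$ is self-dual with $\mb\inc\ma$ and $\lambda(T/\ma)\le2$. Then $\ma$ is generated by a system of parameters and $(\mb:_T\m_T)\inc\m_T^4\inc\ma^2$. So when $2$ is invertible, Corollary \ref{half} applies with $\md=\ma$.

\noindent
2. In \cite[Question 3.9]{A} it is asked whether $g(R)$ always equals the least colength of a self-dual ideal. By Theorem \ref{two} and Proposition \ref{lower}, the answer is yes for every $R$ with $g(R)\le3$. We do not settle the general case.
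\end{remark}

\end{document}
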